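# Anomalous correlation function and condensate fraction of the uniform 2D Bose gas at two-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the anomalous density of the dilute two-dimensional Bose gas one order beyond Bogoliubov theory. At zero temperature and at distances below the healing length, the anomalous correlation function is fixed by two universal quantities, a pair amplitude and the condensate density. We obtain both to two loops, by reducing the three-phonon integral to logarithms and one explicit one-dimensional integral. In terms of the usual small parameter $\epsilon$, the pair amplitude is $\mu(1-2\epsilon+1.009\,\epsilon^2)$ and the depletion is $\epsilon+0.632\,\epsilon^2$. The last coefficient replaces the earlier numerical value $1.63$. We also derive a two-loop relation between the pair amplitude, the contact and the condensate fraction. It holds at finite temperature, where it fixes the amplitude of the pair correlations of the quasicondensate.

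## I. Introduction

Planar Bose gases are now studied with enough precision to test many-body theory beyond mean field [1, 2]. A uniform gas has a condensate only at zero temperature [3], and its expansion parameter decreases only logarithmically with the density. Higher orders therefore matter even in very dilute samples.

The equation of state is well understood. Schick [4] and Popov [5] found its first two orders, which have since been proved rigorously [6]. The two-loop term was studied by Andersen [7] and evaluated numerically by Mora and Castin [8].

Less is known about the quantities that break gauge symmetry. Boudjemâa [9] used Hartree-Fock-Bogoliubov theory to obtain the anomalous density $\tilde m\simeq(m\mu/4\pi\hbar^2)\ln(m\mu a^2/\hbar^2)$, where $a$ is the scattering length. This is a one-loop result, and the constant under the logarithm depends on the regularization. Cherny and Shanenko [10] treated pair correlations variationally. To our knowledge the anomalous density has not been calculated at two loops. For the depletion, the only two-loop result we know is Pastukhov's numerical evaluation of triple integrals [11].

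Three questions thus remain. What is the first correction to the anomalous density? Can it, and the depletion, be found analytically? And, as asked at the end of Ref. [9], which quantity accompanies the quasicondensate at finite temperature?

We answer them within the loop expansion, on the same footing as Refs. [7, 8, 11]. We calculate coefficients of this expansion and do not prove bounds on its remainder.

Section II sets up the expansion and Sec. III evaluates its one nontrivial integral. Section IV gives the anomalous density at zero temperature, and Sec. V treats finite temperature. Section VI discusses the condensate fraction and our disagreement with Ref. [11]. We conclude in Sec. VII.

## II. Formalism

We set $\hbar=2m=k_B=1$ and write $\int_k=\int d^2k/(2\pi)^2$. The Hamiltonian, with two sources that are sent to zero at the end, is

$$H=\int d^2r\Big[\psi^\dagger(-\nabla^2-\mu)\psi+\frac{g_0}{2}\psi^\dagger\psi^\dagger\psi\psi-h(\psi+\psi^\dagger)-\frac J2(\psi\psi+\psi^\dagger\psi^\dagger)\Big].\tag{1}$$

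The product $\psi\psi$ contains relative momenta below a cutoff $\Lambda$. With $\gamma$ Euler's constant, the bare coupling satisfies

$$\frac1{\epsilon_0}\equiv\frac{8\pi}{g_0}=\ln\frac{4e^{-2\gamma}}{\Lambda^2a^2}.\tag{2}$$

Results will be expressed through the parameter of Ref. [8],

$$\frac1\epsilon=\ln\frac{4\hbar^2}{m\mu a^2e^{2\gamma+1}}=\frac1{\epsilon_0}+b-1,\qquad b=\ln\frac{2\Lambda^2}{\mu}.\tag{3}$$

The healing length is $\xi=\hbar/\sqrt{m\mu}$.

Let $\Phi=\langle\psi\rangle$ and $n_0=\Phi^2$. We define the anomalous correlation function, the pair amplitude and the contact by

$$\tilde m(r)=\langle\psi(\mathbf r)\psi(0)\rangle-n_0,\qquad D=g_0\langle\psi\psi\rangle,\qquad \mathcal C=g_0^2\langle\psi^\dagger\psi^\dagger\psi\psi\rangle .\tag{4}$$

For $1/\xi\ll k<\Lambda$, the equation of motion of $\langle\psi_{\mathbf k}\psi_{-\mathbf k}\rangle$ reduces to $2k^2\langle\psi_{\mathbf k}\psi_{-\mathbf k}\rangle+D=0$. This is the usual zero-range boundary condition [12]. Hence, for $1/\Lambda\ll r\ll\xi$,

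$$\tilde m(r)=\frac D{g_0}+D\int_{k<\Lambda}\frac{1-e^{i\mathbf k\cdot\mathbf r}}{2k^2}-n_0=\frac{D}{4\pi}\ln\frac ra-n_0 .\tag{5}$$

The cutoff-independent content of the anomalous density is therefore the pair $(D,n_0)$. Both follow from the grand potential per unit area $\Omega$:

$$D=-g_0\,\partial_J\Omega,\qquad \Phi=-\tfrac12\,\partial_h\Omega .$$

We compute $\Omega$ at $T=0$ from the two-loop effective potential, as in Refs. [7, 13]. Write $\psi=\Phi+\varphi$ and put $X=g_0\Phi^2$, $M=2X-\mu$ and $\Delta=X-J$. The Bogoliubov modes can be parametrized by

$$k^2+M=\Delta\cosh\theta_k,\qquad E_k=\Delta\sinh\theta_k,\qquad x_k=v_k/u_k=e^{-\theta_k}.\tag{6}$$

The values at $k=0$ are denoted $\theta_0$ and $x_0$. The sources open a gap, so $\theta_0>0$. Since $\int_k=\int E_k\,d\theta/4\pi$, the one-loop densities are

$$\tilde n_B=\frac{\Delta x_0}{8\pi},\qquad \tilde m_B=-\frac{\Delta}{8\pi}(b_\Delta-\theta_0),\qquad b_\Delta=\ln\frac{2\Lambda^2}{\Delta}.\tag{7}$$

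The terms with zero, one and two loops are

$$\begin{aligned}V_0&=\big(X^2/2-\mu X-JX\big)/g_0-2h\Phi,\\ V_1&=\tfrac12\int_k(E_k-k^2-M)=\frac{\Delta^2}{16\pi}\Big(\frac{x_0^2}2+\theta_0-b_\Delta\Big),\\ V_2&=g_0\big(\tilde n_B^2+\tfrac12\tilde m_B^2\big)-\tfrac23\,g_0XF .\end{aligned}\tag{8}$$

The last term is the second-order energy of the cubic vertex $g_0\Phi(\varphi^\dagger\varphi^\dagger\varphi+{\rm h.c.})$. This vertex creates three quasiparticles with amplitude $2g_0\Phi\,u_1u_2u_3(e_2-e_1)$, where $e_1=\sum x_i$ and $e_2=\sum_{i<j}x_ix_j$. Thus, with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$,

$$F=\int_{k_1}\int_{k_2}\frac NW,\qquad N=\frac{(e_1-e_2)^2}{\prod_i(1-x_i^2)},\qquad W=E_1+E_2+E_3 .\tag{9}$$

We extremize over $\Phi$ order by order and use $\partial_XV_1=2\tilde n_B+\tilde m_B$. This gives

$$\Omega=V_0+V_1+V_2-\frac{g_0\,(2\tilde n_B+\tilde m_B)^2}{2+h/(\Phi X)},\tag{10}$$

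with all terms evaluated at the minimum of $V_0$.

## III. Three-phonon integral

Because $\theta_0^2$ is linear in the sources, we need $F$ to order $\theta_0^2$. We shall show that

$$F=\frac{3\Delta}{64\pi^2}\Big[x_0b_\Delta+1-3\ell+\frac{1-K}{2}\,\theta_0^2+o(\theta_0^2)\Big],\qquad \ell=\ln\frac43,\tag{11}$$

where

$$K=2\int_0^1\!du\sqrt{\frac{1-u^2}{4-u^2}}\arccos\frac{3u}{u^2+2}+2\int_1^2\!du\sqrt{\frac{u^2-1}{4-u^2}}\,{\rm arcosh}\frac{3u}{u^2+2}.\tag{12}$$

Both integrands are analytic on their closed intervals, and elementary quadrature gives $K=0.76498+0.55124=1.31622$.

By scaling we may take $\Delta=2$. We put $\delta=M-2=\theta_0^2+O(\theta_0^4)$.

**Cutoff.** The integral diverges only when one momentum, say $k_1$, stays finite while the other two grow. There $N/W\to v_1^2/2k_2^2$.

It is convenient to cut off $\sigma=(\theta_1+\theta_2+\theta_3)/2$ at a large value $\sigma_c$, and to call the result $F^c$. In the divergent region this means $\ln k_2^2<\sigma_c-\theta_1/2$. Since $E_kv_k^2=x_k$, the two cutoffs are related by

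$$F=F^c+\frac{3}{32\pi^2}\,x_0\Big[\ln\Lambda^2-\sigma_c+\frac{1+\theta_0}2\Big].\tag{13}$$

**Change of variables.** Let $p=\sum x_i$, $q=\sum 1/x_i$ and $A=pe^\sigma-qe^{-\sigma}$. Then $W=q-p$ and $NE_1E_2E_3=A^2$. Using the three moduli as integration variables,

$$F^c=\frac1{16\pi^3}\int\frac{d^3\theta}{\sqrt\lambda}\,\frac{A^2}{W},\qquad \lambda=2\sum_{i<j}k_i^2k_j^2-\sum_ik_i^4>0 .\tag{14}$$

The key step is the substitution

$$t=\frac{A}{2S},\qquad w=\frac W{2S},\qquad z=\cosh\sigma,\qquad S=\sinh\sigma,\tag{15}$$

or equivalently $p=t+we^{-\sigma}$ and $q=t+we^\sigma$. We abbreviate $y=4t-w^2$.

At $\delta=0$ one has $\lambda=4(pe^{2\sigma}+qe^{-2\sigma}-p-q)-(q-p)^2$. For general $\delta$, with $k_i^2=x_i+1/x_i-2-\delta$, this becomes

$$\lambda=4S^2y-4\delta\,(t+wz-3)+3\delta^2.\tag{16}$$

The $x_i$ are the roots of $x^3-px^2+qe^{-2\sigma}x-e^{-2\sigma}$. The Jacobian involves the discriminant $Q=e^{4\sigma}\prod_{i<j}(x_i-x_j)^2$, which turns out to be only quadratic in $z$:

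$$\begin{aligned}Q&=p^2q^2+18pq-27-4p^3e^{2\sigma}-4q^3e^{-2\sigma}\\&=-4t^2y\,z^2+4w\big[t(1-t)^2+(2-t)y\big]z+Q_0,\end{aligned}\tag{17}$$

with $Q_0=(t^2+w^2)^2+18(t^2+w^2)-27+8t^3-24tw^2$. Direct expansion gives

$${\rm disc}_zQ=64(1-t)(w^2-t^2-3t)^3,\qquad Q|_{z=\pm1}=(t\pm w-3)^3(t\pm w+1).\tag{18}$$

We also have $\prod_i2\sinh(\theta_i/2)=2S(1-t)$, so $t<1$. Let $z_\pm$ be the roots of $Q$. Counting the six orderings of the $\theta_i$, the measure and the domain at $\delta=0$ are

$$d^3\theta=\frac{24\,dt\,dw\,dz}{\sqrt Q},\qquad 0<t<1,\quad t^2+3t<w^2<4t,\quad w>0,\quad z_-<z<z_+ .\tag{19}$$

These conditions are necessary because $\lambda>0$ and $Q>0$. They are also sufficient. On this set $Q(1)<0$ and $z_-+z_+>2$, so $z_->1$ and the $x_i$ are real and positive. The set is connected and no $x_i$ can cross $1$ on it. All three lie below $1$ on the boundary $w^2=t^2+3t$, where they coincide.

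**Gapless value.** At $\delta=0$ the integrand is proportional to $t^2/(w\sqrt{yQ})$, and $\int dz/\sqrt Q=\pi/(2t\sqrt y)$.

The cutoff $z<z_c=\cosh\sigma_c$ matters only for

$$y<y_0=\frac{2(1-t)^2}{\sqrt t\,z_c},$$

where it replaces $\pi$ by $2\arcsin\sqrt{y/y_0}$. Because $\int_0^1du\,\arcsin(u)/u=(\pi/2)\ln2$, this is equivalent to a sharp cutoff $y>y_0/4$. Therefore

$$F^c(0)=\frac{3}{4\pi^2}\int t\,dt\int\frac{dw}{wy}=\frac3{32\pi^2}\int_0^1dt\,\ln\frac{16\,t(1-t)}{(t+3)\,y_0}=\frac3{32\pi^2}\Big[\sigma_c+\frac12-3\ell\Big].\tag{20}$$

**Dependence on the gap.** We write

$$\frac{A^2}{W}=\frac W4+2Sf,\qquad f=\frac{t^2}{w}-\frac w4,$$

and split $F^c=F_1+F_2$ accordingly.

The first part is $F_1=\frac34\int_{k_1}\int_{k_2}(E_1E_2)^{-1}$, which has a flat measure in $\theta_1$ and $\theta_2$. The gap removes the strips $\theta_1<\theta_0$ and $\theta_2<\theta_0$. The first has length $\sigma_c-\theta_1/2$, the second is its mirror image, and they overlap in a square. Hence

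$$F_1(\delta)-F_1(0)=-\frac3{64\pi^2}\Big(2\sigma_c\theta_0-\frac32\theta_0^2\Big).\tag{21}$$

For the second part we use $E_1E_2E_3=4S(1-t)[(1+t)z+w]$ and find

$$F_2=\int_{k_1}\int_{k_2}\chi,\qquad \chi=\frac{y/(1-t)-4t}{8w\,[(1+t)z+w]}.\tag{22}$$

The function $\chi$ is bounded. Its $\delta$-derivative at fixed momenta is $O(1/k_1)$ when $k_1$ alone is small, and $O(1/k^2)$ when all three momenta are small. Both singularities are integrable, so $F_2'(0)$ exists. To evaluate it we divide the domain at $t=1-\tau$ and let $\tau\to0$.

*The region $t>1-\tau$.* Here one of the three modes is soft. If it is the first, then

$$1-t\simeq\theta_1\tanh\frac\sigma2,\qquad k_2^2\simeq2(z-1),\qquad \chi\simeq-\frac1{8(z+1)}.$$

At fixed $k_2$ the region is a disc $k_1^2<{\rm const}-\delta$, whose area decreases at the rate $\pi$. The contribution to $F_2'(0)$ is therefore

$$-\frac3{4\pi}\int_{k_2}\chi=\frac3{64\pi^2}(\sigma_c-\ln4).\tag{23}$$

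Configurations with three soft modes contribute $O(\tau)$. The error in Eq. (23) does not grow with $\sigma_c$. Indeed, at large $z$ the integrand is a function of $\theta_1$ times $1/k_2^2$, and for such a function the rule just used is exact.

*The region $t<1-\tau$.* At fixed $(t,w,z)$ only $\lambda$ depends on $\delta$. Equations (14), (16) and (19) give the contribution

$$\frac3{4\pi^3}\,{\rm f.p.}\!\int\frac{f\,\kappa\;dt\,dw\,dz}{y^{3/2}\sqrt Q},\qquad \kappa=\frac{t+wz-3}{z^2-1}.\tag{24}$$

Here f.p. is the Hadamard finite part at $y=0$, which arises from differentiating $(y-\delta\kappa)_+^{-1/2}$. We integrate over all $z$ and subtract the part $z>z_c$.

The subtracted part does not vanish as $z_c\to\infty$. There $w\simeq2\sqrt t$, $f\simeq-\sqrt t\,(1-t)/2$, $\kappa\simeq w/z$ and $Q\simeq4t^2z(y_0z_c-yz)$. The $z$ integral equals $w\sqrt{y_0-y}/(t\,y_0z_c)$. Using ${\rm f.p.}\int_0^{y_0}y^{-3/2}\sqrt{y_0-y}\,dy=-\pi$, the part to be subtracted is

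$$\frac3{32\pi^2}\int_0^{1-\tau}\frac{dt}{1-t}=\frac3{32\pi^2}\ln\frac1\tau .\tag{25}$$

For the integral over all $z$, we split $\kappa$ into partial fractions. We then use $\int dz/[(z\mp1)\sqrt Q]=\pi/\sqrt{-Q(\pm1)}$ and Eq. (18):

$$\int\frac{\kappa\,dz}{\sqrt Q}=\frac\pi2\big[G(t-w)-G(t+w)\big],\qquad G(\nu)=\frac1{\sqrt{(3-\nu)(1+\nu)}} .$$

Since $f$ is odd in $w$, we can merge the two terms by allowing both signs of $w$. With $\nu=t+w\in(-1,3)$, the integral over all $z$ becomes

$$-\frac3{8\pi^2}\int d\nu\,G(\nu)\;{\rm f.p.}\!\int_{w_1}^{w_2}\frac{f\,dw}{y^{3/2}} .\tag{26}$$

Now $y=4\nu-4w-w^2$ and $f=\nu^2/w-2\nu+3w/4$. The upper limit $w_2=2\sqrt{1+\nu}-2$ is the zero of $y$. The lower limit $w_1=\nu(\nu+3)/(2\nu+3)$ lies on $w^2=t^2+3t$, where $\sqrt y=|\nu|/[(2\nu+3)G]$. One checks by differentiation that

$$\frac f{y^{3/2}}=\frac{\nu}{4w\sqrt y}+\frac{\partial}{\partial w}\,\frac{2\nu-3w}{8\sqrt y}.\tag{27}$$

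The finite part discards the pole at $w_2$, and we obtain

$$G\;{\rm f.p.}\!\int_{w_1}^{w_2}\frac{f\,dw}{y^{3/2}}=\frac18\sqrt{|\nu|}\,G\,\Psi+\frac{{\rm sgn}\,\nu}{8(1+\nu)} .\tag{28}$$

Here $\Psi$ is the arsinh (for $\nu>0$) or the arcsin (for $\nu<0$) of $\sqrt{|\nu|(3-\nu)}/(3+\nu)$. With $\nu=u^2-1$, the first term integrates to $K/8$.

The restriction $t<1-\tau$ matters only near $\nu=-1$. There $w_1$ lies on the line $t=1-\tau$, where $y\simeq4(1+\nu)-\tau^2$. By Eq. (27), the factor $1/(1+\nu)$ in Eq. (28) is then replaced by

$$\big[(1+\nu)(1+\nu-\tau^2/4)\big]^{-1/2},\qquad 1+\nu>\tau^2/4 .$$

This is equivalent to a sharp cutoff at $1+\nu=\tau^2/16$. Expression (26) therefore equals

$$\frac3{64\pi^2}\Big(-K+\ln4+2\ln\frac1\tau\Big).\tag{29}$$

We add (23) and (29) and subtract (25). The dependence on $\tau$ cancels, leaving

$$F_2'(0)=\frac3{64\pi^2}(\sigma_c-K).\tag{30}$$

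Equations (20), (21) and (30) combine into

$$F^c=\frac{3}{32\pi^2}\Big[x_0\sigma_c+\frac12-3\ell+\Big(\frac34-\frac K2\Big)\theta_0^2+o(\theta_0^2)\Big].$$

Inserting this in Eq. (13) removes $\sigma_c$ and yields Eq. (11).

## IV. Anomalous density at zero temperature

Put $j=J/\mu$ and $\zeta=h\sqrt{g_0}/\mu^{3/2}$. To first order in the sources, the minimum of $V_0$ has

$$X=\mu(1+j+\zeta),\qquad \Delta=\mu(1+\zeta),\qquad \theta_0^2=4j+2\zeta,\qquad b_\Delta=b-\zeta .$$

Equation (10) then reads

$$\frac{8\pi\Omega}{\mu^2}=-\frac{1/2+j+2\zeta}{\epsilon_0}+\Big[\frac14-\frac b2+2j+(2-b)\zeta\Big]+\epsilon_0U_2,\tag{31}$$

where, by Eqs. (7), (8) and (11),

$$\mu^2U_2=-\Delta^2(x_0^2+2x_0\theta_0)+2\Delta(\Delta-X)x_0b_\Delta+\frac{\zeta\mu^2}4(2-b)^2-2X\Delta\Big[1-3\ell+\frac{1-K}2\theta_0^2\Big].$$

Since $x_0^2+2x_0\theta_0=1+O(\theta_0^3)$, all terms in the square root of the sources cancel. What remains is

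$$U_2=-(1+2\zeta)-2bj+\frac\zeta4(2-b)^2-2(1-3\ell)(1+j+2\zeta)-2(1-K)(2j+\zeta).\tag{32}$$

At zero sources, the pressure $P=-\Omega$ and the density $n=\partial_\mu P$ are

$$P=\frac{\mu^2}{16\pi}\Big[\frac1\epsilon+\frac12+(6-12\ell)\epsilon+\dots\Big],\qquad n=\frac{\mu}{8\pi}\Big[\frac1\epsilon+(6-12\ell)\epsilon+\dots\Big].\tag{33}$$

This tests the method. Mora and Castin [8] found numerically that the last coefficient in $P$ is $8I/\pi$ with $I\simeq1.0005$. Our value $6-12\ell=2.5478$ corresponds to $I=1.0005$.

Differentiating Eq. (31) with respect to the sources gives

$$\frac D\mu=1-2\epsilon_0+(2b+6-6\ell-4K)\epsilon_0^2,\qquad \frac{g_0n_0}{\mu}=1-(2-b)\epsilon_0+(8-12\ell-2K)\epsilon_0^2 .$$

On substituting $\epsilon_0=\epsilon+(b-1)\epsilon^2+\dots$ the cutoff disappears from both, as it must:

$$D=\mu\big[1-2\epsilon+(8-6\ell-4K)\,\epsilon^2+O(\epsilon^3)\big],\tag{34}$$

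$$n_0=\frac{m\mu}{4\pi\hbar^2}\Big[\frac1\epsilon-1+(8-12\ell-2K)\,\epsilon+O(\epsilon^2)\Big].\tag{35}$$

Inserting these in Eq. (5), we obtain our main result. For $a\ll r\ll\xi$,

$$\boxed{\;\tilde m(r)=\frac{m\mu}{2\pi\hbar^2}\big[1-2\epsilon+(8-6\ell-4K)\epsilon^2+O(\epsilon^3)\big]\ln\frac r{r_0},\;}\tag{36}$$

$$\boxed{\;r_0=2e^{-\gamma}\xi\,\big[1+(1+K-3\ell)\,\epsilon+O(\epsilon^2)\big].\;}\tag{37}$$

Numerically, $8-6\ell-4K=1.009$ and $1+K-3\ell=1.453$.

For $\epsilon\to0$ we recover the short-distance limit of the Bogoliubov function $-(2\pi\xi^2)^{-1}I_0(r/\xi)K_0(r/\xi)$. The formula of Ref. [9] is the leading logarithm of Eq. (36) at $r\sim a$. The two terms of Eq. (5) are each of order $1/\epsilon$ and largely cancel. For this reason even the first correction to $r_0$ requires both two-loop coefficients.

The same results fix the long-distance tail. Gavoret and Nozières [14] showed that $\tilde m_k\to-n_0mc/(2\hbar nk)$ as $k\to0$, where $c$ is the sound velocity. Equation (33) gives $mc^2=n/\partial_\mu n=\mu[1+\epsilon+\epsilon^2+O(\epsilon^3)]$. Hence, as $r\to\infty$,

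$$\tilde m(r)\simeq-\frac1{4\pi\xi r}\Big[1-\frac\epsilon2-\Big(2K-\frac{15}8\Big)\epsilon^2+O(\epsilon^3)\Big].\tag{38}$$

## V. Anomalous density at finite temperature

At $T>0$ both $n_0$ and $D$ vanish as $h\to0$. A relation between them nevertheless survives.

We take $J=0$ and $h>0$, keep $T/\mu$ fixed, and define

$$\mu'=\mu+\frac h\Phi,\qquad \delta_n=\frac{g_0\langle\varphi^\dagger\varphi\rangle}{\mu'},\qquad\delta_m=\frac{g_0\langle\varphi\varphi\rangle}{\mu'},\qquad\delta_3=\frac{g_0\langle\varphi^\dagger\varphi\varphi\rangle}{\mu'\Phi}.$$

The quantities $\delta_n$ and $\delta_m$ start at one loop, and $\delta_3$ at two loops. The exact equation of motion $\mu'\Phi=g_0\langle\psi^\dagger\psi\psi\rangle$ gives

$$D/\mu'=1-2\delta_n-\delta_3,\qquad g_0n_0/\mu'=1-2\delta_n-\delta_m-\delta_3 .\tag{39}$$

Expanding the contact in cumulants, we also have exactly

$$\mathcal C=D^2+4g_0n_0\mu'(\delta_n+\delta_3)+2\mu'^2\delta_n^2+g_0^2\langle\varphi^\dagger\varphi^\dagger\varphi\varphi\rangle_c .\tag{40}$$

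The last term starts at three loops. Through two loops, therefore,

$$\mathcal C/\mu'^2=1+2\delta_3-2\delta_n^2-4\delta_n\delta_m,\qquad n_0/n=1-\delta_n-\delta_n^2-\delta_n\delta_m .$$

Both $D\sqrt{\mathcal C}/\mu'^2$ and $(n_0/n)^2$ then equal $1-2\delta_n-\delta_n^2-2\delta_n\delta_m$. We conclude that

$$D\sqrt{\mathcal C}=\mu'^2\Big(\frac{n_0}{n}\Big)^2\quad\text{up to three-loop terms.}\tag{41}$$

Thus the pair amplitude follows the square of the condensate fraction.

At $T=0$, Eq. (33) gives $\mathcal C=2\,\partial P/\partial(1/g_0)=\mu^2[1-(6-12\ell)\epsilon^2]$. Equations (34) and (35) then satisfy Eq. (41), which checks the algebra of Sec. IV.

To let $h\to0$ at $T>0$ we use one further ingredient, the standard description of the superfluid by a Gaussian phase $\phi$ [1, 15]. At long wavelengths $\psi\simeq A_1e^{i\phi}$ and $g_0\psi\psi\simeq A_2e^{2i\phi}$, so that

$$\Phi=A_1e^{-\langle\phi^2\rangle/2},\qquad D=A_2e^{-2\langle\phi^2\rangle}.$$

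The ratio $D/n_0^2=A_2/A_1^4$ is independent of the divergent phase variance. The anharmonicity of the pinning field changes it only through the fourth cumulant of $\phi$, which is a three-loop term.

At $h=0$ the same amplitudes govern

$$g_1(R)=\langle\psi^\dagger(\mathbf R)\psi(0)\rangle,\qquad G_2(R)=g_0^2\langle\psi^\dagger\psi^\dagger(\mathbf R)\,\psi\psi(0)\rangle,$$

and $G_2/g_1^4\to(A_2/A_1^4)^2$ at large $R$. Equation (41) now yields

$$G_2(R)\simeq\frac{\mu^4}{\mathcal C}\Big[\frac{g_1(R)}{n}\Big]^4\big[1+O(\epsilon^3)\big].\tag{42}$$

The gauge-invariant function $G_2$ is thus the quantity that accompanies the quasicondensate. That its decay exponent is four times that of $g_1$ is well known. Equation (42) adds the amplitude, to two loops, in terms of thermodynamic quantities alone.

## VI. Condensate fraction

Returning to $T=0$, Eqs. (33) and (35) give

$$\boxed{\;1-\frac{n_0}{n}=\epsilon+2(K-1)\,\epsilon^2+O(\epsilon^3),\qquad 2(K-1)=0.6324.\;}\tag{43}$$

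In terms of the density, this reads

$$\frac{n_0}n=1-\frac1{|\ln na^2|+\ln|\ln na^2|-\ln\pi-2\gamma-1-C_0+o(1)},\qquad C_0=2(K-1).\tag{44}$$

Equation (17) of Ref. [11] has the same form, but with $C_0\simeq1.63$. That work obtains the depletion by differentiating, with respect to the free dispersion $\omega_k$, the hydrodynamic energy density

$$\mathcal E_h=\frac1{96n}\int_{k_1}\int_{k_2}\Big[4\sum_i\omega_i\prod_i\Big(1-\frac1{\alpha_i}\Big)-\frac{B^2}{\alpha_1\alpha_2\alpha_3W}\Big].\tag{45}$$

Here $\alpha_i=E_i/\omega_i$ and $B=(\omega_3-\omega_1-\omega_2)(\alpha_1-1)(\alpha_2-1)+\text{cyclic}$.

This expression is correct for $\omega_k=k^2$, but not for other dispersions. For any dispersion, the two-loop energy at fixed density is, by Sec. II,

$$\mathcal E_2=\tfrac12g_0\big(\tilde m_B^2-\tilde n_B^2-2\tilde n_B\tilde m_B\big)-\tfrac23g_0^2nF,\qquad \Delta=g_0n .$$

To compare the two, put $\Sigma=\sum_{i<j}\alpha_i\alpha_j-3$. The relation $\alpha_i^2\omega_i=\omega_i+2\Delta$ gives

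$$B=W\Big(\alpha_1\alpha_2\alpha_3-\sum_i\alpha_i+2\Big)-2\Delta\Sigma,\qquad N=\frac{\Sigma^2}{16\,\alpha_1\alpha_2\alpha_3}.$$

Expanding $B^2$ and symmetrizing, we find

$$\mathcal E_h=\mathcal E_2-\frac1{2n}\int_{k_1}\int_{k_2}(\omega_3-\omega_1-\omega_2)\,v_1^2v_2^2 .\tag{46}$$

The extra term vanishes for a parabolic dispersion by angular integration, but its derivative does not. Under the uniform shift of $\omega_k$ that measures the depletion, it adds a spurious $\tilde n_B^2/2n$. This raises $C_0$ by exactly $1/2$.

According to our calculation, the integrals printed in Ref. [11] should therefore sum to $2K-3/2=1.13$. We cannot account for the further difference of $1/2$ in the number quoted there.

In view of this disagreement, we add a rough check that does not use Eqs. (21)–(30). Write $F=(3\Delta/64\pi^2)\,x_0(b_\Delta-\theta_0+\Gamma)$.

For a large gap, $N\simeq e_1^2-2e_1e_2$, and $F$ reduces to the ordinary equal-mass vacuum integral. With ${\rm Cl}_2$ the Clausen function, one finds

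$$\Gamma=s(1-x_0)-\ln3+O(x_0^2),\qquad s=\frac{16}{3\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)=3.1252 .$$

For a small gap, the $h^{3/2}$ term of $\Omega$ must equal the zero-point energy $-E_g^3/12\pi c^2$ of the pinned phonon, where $E_g^2=2h\Phi\,\partial_n\mu$. This requires the bracket in Eq. (11) to have no $\theta_0^3$ term, so that

$$\Gamma=\theta_0+e^{\theta_0}\big[1-3\ell-C_0\theta_0^2/4+o(\theta_0^3)\big].$$

Treat $C_0$ as unknown and join the two expansions by a quartic polynomial. A polynomial in $x_0$ gives $C_0=0.72$, and one in $\tanh(\theta_0/2)$ gives $C_0=0.58$. These estimates bracket $0.632$ and are far from both $1.13$ and $1.63$.

## VII. Conclusion

We have obtained the anomalous density and the condensate fraction of the dilute 2D Bose gas at two-loop order, Eqs. (36), (37) and (43). All coefficients are expressed through $\ln(4/3)$ and the single integral $K$. The method reproduces the known two-loop pressure and corrects the earlier value of the two-loop depletion. We have also related the pair amplitude to the condensate fraction and the contact. At finite temperature, this relation determines the pair correlations of the quasicondensate.

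The two-loop shape of $\tilde m(r)$ at $r\sim\xi$ remains to be calculated. Equations (41) and (43) could be tested by diffusion Monte Carlo calculations like those of Ref. [16], carried to lower densities.

## References

[1] Z. Hadzibabic and J. Dalibard, Riv. Nuovo Cimento **34**, 389 (2011).

[2] Y. Rabahi, I. Balog and A. Rançon, arXiv:2611.30407.

[3] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[4] M. Schick, Phys. Rev. A **3**, 1067 (1971).

[5] V. N. Popov, Theor. Math. Phys. **11**, 565 (1972).

[6] S. Fournais, T. Girardot, L. Junge, L. Morin and M. Olivieri, arXiv:2206.11100.

[7] J. O. Andersen, Eur. Phys. J. B **28**, 389 (2002).

[8] C. Mora and Y. Castin, Phys. Rev. Lett. **102**, 180404 (2009).

[9] A. Boudjemâa, Phys. Rev. A **86**, 043608 (2012).

[10] A. Yu. Cherny and A. A. Shanenko, Phys. Rev. E **64**, 027105 (2001).

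[11] V. Pastukhov, arXiv:1803.05242. Equation numbers and numerical values refer to the arXiv text.

[12] F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012).

[13] E. Braaten and A. Nieto, Eur. Phys. J. B **11**, 143 (1999).

[14] J. Gavoret and P. Nozières, Ann. Phys. (N.Y.) **28**, 349 (1964).

[15] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971).

[16] S. Pilati, J. Boronat, J. Casulleras and S. Giorgini, Phys. Rev. A **71**, 023605 (2005).
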